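\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\vert#1\right\vert}

\title[Ricci flow on nonparabolic surfaces]{A short proof of the convergence of normalized Ricci flow on nonparabolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of H.~Yin says that on a complete nonparabolic surface with bounded curvature and $R+1\in L^1$, the normalized Ricci flow converges to a metric of scalar curvature $-1$. We give a short proof. One fixed Green potential bounds Hamilton's potential function at all times, and this single estimate yields both long time existence and exponential convergence. We also show that the limit is complete. The uniformization theorem is not used.
\end{abstract}

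\maketitle

\section{Introduction}

Let $(M,g)$ be a connected Riemannian surface. We study the normalized Ricci flow
\begin{equation}\label{flow}
\partial_t g(t)=-\bigl(R_{g(t)}+1\bigr)g(t),\qquad g(0)=g,
\end{equation}
where $R_h$ is the scalar curvature of a metric $h$. Without a subscript, $R$, $\triangle$ and $dV$ refer to $g$. On closed surfaces, the flow with the appropriate normalizing constant converges to constant curvature, by the work of Hamilton \cite{Ha} and Chow \cite{Chow}. Ends asymptotic to cusps or funnels were treated in \cite{JMS} and \cite{AAR}. Yin \cite{Yin} considered complete surfaces that are nonparabolic, meaning that they carry a positive Green's function. We give a new proof of his main theorem, in the following precise form.

\begin{thm}\label{main}
Suppose that $(M,g)$ is a complete nonparabolic surface of bounded curvature, and that
\[
\int_M\abs{R+1}\,dV<\infty .
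\]
Then \eqref{flow} has a smooth solution $g(t)$, $0\le t<\infty$, consisting of complete metrics. As $t\to\infty$, it converges smoothly on compact sets, at the rate $e^{-t}$, to a complete conformal metric $g_\infty$ of scalar curvature $-1$. Every solution of \eqref{flow} with bounded curvature on $M\times[0,T]$ coincides there with $g(t)$.
\end{thm}

In particular $g(t)$ is Shi's solution \cite{Shi} for as long as the latter exists. By Topping's uniqueness theorem \cite{Top}, which the proof does not need, it is the only complete solution. The statement in \cite{Yin} does not name a topology. We show in Remark \ref{example} that the hypotheses do not force $g(t)/g_\infty\to1$ uniformly on $M$, and in Remark \ref{uniform} that this does hold whenever $g_\infty$ is quasi-isometric to $g$. Like the statement in \cite{Yin}, Theorem \ref{main} asserts no global upper bound for $R_{g(t)}$.

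The argument in \cite{Yin} applies a noncompact maximum principle to Hamilton's quantity $R_{g(t)}+1+\abs{\nabla u}^2_{g(t)}$, where $\triangle_{g(t)}u=R_{g(t)}+1$. This requires a growth estimate for Green's function, Gaussian bounds for evolving metrics, and weighted estimates for $u$ and two of its derivatives. The theorem also follows from the much more general work of Giesen and Topping \cite{GT}. That route first obtains the limit metric from the uniformization theorem. It then uses instantaneously complete flows, Chen's curvature estimates and Yau's Schwarz lemma. Hsu \cite{Hsu} gave another proof of the existence part on the disk.

Our proof uses none of these tools. Let $G$ be the minimal positive Green's function. Fix a smooth integrable function $F\ge\abs{R+1}$, for instance $F=\sqrt{(R+1)^2+\eta^2}$ with $\eta>0$ smooth and integrable, and put
\[
\phi(x)=\int_M G(x,y)F(y)\,dV(y).
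\]
In dimension two, superharmonicity is conformally invariant. So $\phi$ is a supersolution of the heat equation of $g(t)$, whatever $g(t)$ may be, while $e^tu$ is a solution. On bounded domains the classical maximum principle then gives $\abs{u}\le e^{-t}\phi$, and one integration in time leads to
\begin{equation}\label{rate}
\abs{\log\frac{g(t)}{g_\infty}}\le 2e^{-t}\phi .
\end{equation}
The growth of $\phi$ at infinity never has to be estimated.

Several ingredients come from earlier work. The potential $u$ is Hamilton's, and its evolution equation is also central in \cite{Yin}. Deriving convergence from the decay of a \emph{bounded} potential is Cao's method \cite{Cao}. It was extended to complete manifolds by Chau \cite{Chau} and applied to surfaces by Munteanu and Sesum \cite{MS}. Closest to our construction is that of Ma \cite{Ma}, who built global Yamabe flows with $R\geq0$ from Dirichlet problems, with a solution of a Poisson equation as a barrier for the conformal factor. What we add is the use of the possibly unbounded $\phi$ as a barrier for $e^tu$, together with a criterion for completeness.

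Section \ref{S_Green} proves that criterion. Section \ref{S_Poisson} contains the estimate of the potential function. In Section \ref{S_Proof} we deduce Theorem \ref{main} and discuss uniform convergence.

\section{Green's function and completeness}\label{S_Green}

The goal of this section is the following.

\begin{thm}\label{complete}
Let $h=e^wg$ be a smooth metric whose curvature is bounded from below. If $w\ge-2\phi$, then $h$ is complete.
\end{thm}

For $h=e^wg$ we have
\begin{equation}\label{conf}
\triangle_h=e^{-w}\triangle,\qquad R_h=e^{-w}(R-\triangle w).
\end{equation}
Exhaust $M$ by smooth relatively compact domains with $\overline{\Omega}_k\subset\Omega_{k+1}$. Choose $\chi_k\in C_c^\infty(\Omega_k)$ with $0\le\chi_k\le1$ and $\chi_k=1$ on $\Omega_{k-1}$. The Dirichlet Green's functions $G_k$ of $\Omega_k$ increase to $G$; see \cite{LT}. Thus $G$ is symmetric and depends only on the conformal class. Moreover $G(x,\cdot)$ equals $-\frac1{2\pi}\log d(x,\cdot)+O(1)$ near $x$. By the maximum principle for $G_k$, it is bounded outside any neighborhood of $x$.

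Write $Gq=\int_M G(\cdot,y)q(y)\,dV(y)$, and similarly $G_kq$, so that $\phi=GF$. We first recall a well known fact, compare \cite{Ni}.

\begin{lem}\label{potential}
If $q\ge0$ is smooth and integrable, then $Gq$ is smooth, $\triangle Gq=-q$, and $G_kq$ increases to $Gq$. If $q$ has compact support, then $Gq$ is bounded.
\end{lem}

\begin{proof}
The integral $Gq(x)$ is finite, since $G(x,\cdot)$ is integrable near $x$ and bounded elsewhere. By monotone convergence, $G_kq$ increases to $Gq$. As $\triangle G_kq=-q$ on $\Omega_k$, Harnack's theorem applied to differences shows that the convergence is locally smooth. If $q$ has compact support, then $G_kq\le\max_{\operatorname{supp}q}Gq$ by the maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
Choose $\kappa>0$ with $R_h\ge-2\kappa^2$, and set
\[
\Gamma(r)=\frac1{2\pi}\log\coth\frac{\kappa r}2 .
\]

(1) Consider first any \emph{complete} conformal metric with scalar curvature at least $-2\kappa^2$, and let $d$ be its distance. Then, with an absolute constant $C$,
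\begin{equation}\label{two}
\abs{\log v(x)-\log v(y)}\le C\kappa\,d(x,y),\qquad G(x,y)\ge\Gamma(d(x,y))
\end{equation}
for all $x\neq y$ and all positive harmonic functions $v$ on $M$. The first inequality is Yau's gradient estimate $\abs{\nabla\log v}\le C\kappa$; see \cite[Chapter I]{SY}.

The second is a standard comparison of Cheeger--Yau type. Indeed, the Laplacian comparison theorem \cite[Chapter I]{SY} bounds the Laplacian of $r=d(x,\cdot)$ from above by $\kappa\coth\kappa r$, both as a distribution and in the barrier sense. Since $\Gamma'<0$ and $\Gamma''+\kappa\coth(\kappa r)\Gamma'=0$, the function $\Gamma(r)-(1+\varepsilon)G(x,\cdot)$ is subharmonic on $M\setminus\{x\}$. For $\varepsilon>0$ it tends to $-\infty$ at $x$, and by completeness its upper limit at infinity is at most $0$. So it is nonpositive, and we let $\varepsilon\to0$.

(2) Next we show that \eqref{two} holds for $d=d_h$. The functions $\psi_k=2G((1-\chi_k)F)$ are smooth and superharmonic, and they decrease to $0$. Put $h_k=e^{\psi_k}h$. Then
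\[
h_k\ge e^{-2G(\chi_kF)}g,\qquad R_{h_k}=e^{-\psi_k}(R_h-\triangle_h\psi_k)\ge-2\kappa^2 .
\]
Since $G(\chi_kF)$ is bounded, $h_k$ is complete, so \eqref{two} holds for $d_{h_k}$. The $h_k$-length of each compact curve decreases to its $h$-length, so $d_{h_k}\to d_h$. Harmonic functions and $G$ do not depend on $k$, and the claim follows.

(3) Suppose that $h$ is incomplete. Then some $d_h$-Cauchy sequence $x_n$ leaves every compact set. For a fixed point $o$, the numbers $G(x_n,o)$ are bounded for large $n$. By Harnack's inequality, a subsequence of $G(x_n,\cdot)$ converges locally uniformly to a harmonic function $v\ge0$ on $M$. The second inequality in \eqref{two} gives
\[
v(x_m)\ge\Gamma\Bigl(\sup_{n>m}d_h(x_n,x_m)\Bigr)\longrightarrow\infty\qquad(m\to\infty).
\]
In particular $v\not\equiv0$, so $v>0$. But then the first inequality makes $\log v(x_m)$ a Cauchy sequence, a contradiction.
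\end{proof}

\section{The Poisson equation on bounded domains}\label{S_Poisson}

By \eqref{conf}, the metrics $g(t)=e^{w(\cdot,t)}g$ solve \eqref{flow} exactly when
\begin{equation}\label{pde}
\partial_te^w=\triangle w+1-e^w-f,\qquad w(\cdot,0)=0,
\end{equation}
with $f=R+1$. In this section we solve \eqref{pde} on $\Omega_k$, with
\begin{equation}\label{dir}
f=\chi_k(R+1),\qquad w=0\ \text{ on }\partial\Omega_k .
\end{equation}
Since $\triangle w=\operatorname{div}(e^{-w}\nabla e^w)$, the equation is uniformly parabolic wherever $w$ is bounded. The classical H\"older and Schauder theory \cite[Chapters III--V]{LSU} gives two facts.

\begin{itemize}
\item[(P1)] Problem \eqref{pde}, \eqref{dir} has a smooth solution on $\overline\Omega_k\times[0,T)$ for a maximal $T>0$, and $T=\infty$ if this solution is bounded. (All compatibility conditions hold, because $f=0$ near $\partial\Omega_k$.)
\item[(P2)] Let $w$ be a smooth solution of \eqref{pde} on $\Omega_j\times[0,\infty)$ with $f$ smooth and $\abs w\le B$. Let $K\subset\Omega_j$ be compact. Then each derivative of $w$ is bounded on $K\times[0,\infty)$ in terms of its order and $B,K,\Omega_j,g,f$.
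\end{itemize}
We also use the classical maximum principle: if $a>0$ and $aZ_t\le\triangle Z$ on $\overline\Omega_k\times[0,T]$, then $Z$ attains its maximum at $t=0$ or on $\partial\Omega_k$.

Fix $\Lambda\ge0$ with $R+1\ge-\Lambda$.

\begin{lem}\label{key}
The solution of \eqref{pde}, \eqref{dir} exists for all time. For $0\le s\le t$ it satisfies
\begin{equation}\label{est}
\abs{w(\cdot,t)-w(\cdot,s)}\le2e^{-s}\phi,\qquad w_t\le\Lambda e^{-t}.
\end{equation}
\end{lem}

\begin{proof}
At each time of existence, let $u$ solve
\[
\triangle u=-\partial_te^w\ \text{ in }\Omega_k,\qquad u=0\ \text{ on }\partial\Omega_k .
\]
Where $\chi_k=1$, this is Hamilton's equation $\triangle_{g(t)}u=R_{g(t)}+1$. The time derivative of \eqref{pde} is
\begin{equation}\label{diff}
\partial_t^2e^w=\triangle w_t-\partial_te^w .
\end{equation}
It says that $u_t+u+w_t$ is harmonic. This function is zero on $\partial\Omega_k$, hence everywhere, so
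\begin{equation}\label{ueq}
u_t+u=-w_t=e^{-w}\triangle u .
\end{equation}
At $t=0$ we have $\triangle u=f$, so $\abs u\le G_kF\le\phi$. Thus $Z=\pm e^tu-\phi$ is nonpositive at $t=0$ and on $\partial\Omega_k$. By \eqref{ueq}, it satisfies $e^wZ_t-\triangle Z=\triangle\phi\le0$. The maximum principle gives
\[
\abs u\le e^{-t}\phi .
\]
Integrating \eqref{ueq} in time, we find
\begin{align*}
\abs{w(t)-w(s)}&=\Bigl|u(t)-u(s)+\int_s^tu\,d\tau\Bigr|\\
&\le\bigl(e^{-t}+e^{-s}+(e^{-s}-e^{-t})\bigr)\phi=2e^{-s}\phi .
\end{align*}
For $s=0$ this reads $\abs w\le2\phi$, so the solution is global by (P1).

Finally, \eqref{diff} can be written as $e^w(w_{tt}+w_t+w_t^2)=\triangle w_t$. So $Z=e^tw_t$ satisfies $e^wZ_t\le\triangle Z$. It vanishes on $\partial\Omega_k$ and equals $-f\le\Lambda$ at $t=0$. Hence $Z\le\Lambda$.
\end{proof}

\section{Proof of the main theorem}\label{S_Proof}

\emph{Existence.} Let $w_k$ be the solution in Lemma \ref{key}. For $k>j$ it solves \eqref{pde} on $\Omega_j$ with $f=R+1$, and $\abs{w_k}\le2\phi$. By (P2), a subsequence converges locally smoothly on $M\times[0,\infty)$ to a function $w$. Then $g(t)=e^wg$ solves \eqref{flow}, and \eqref{est} holds on all of $M$.

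\smallskip
\emph{Convergence.} By \eqref{est}, $w(\cdot,t)$ has a limit $w_\infty$, and $g_\infty=e^{w_\infty}g$ satisfies \eqref{rate}. By (P2), the convergence is smooth on compact sets. Hence $w_t=-(R_{g(t)}+1)$ tends to $-(R_{g_\infty}+1)$. This limit is zero because $w$ converges, so $R_{g_\infty}=-1$.

For the rate, note that $D=w-w_\infty$ solves
\[
e^wD_t=\triangle D-bD,\qquad b=\int_0^1e^{w_\infty+\theta D}\,d\theta .
\]
On compact sets this linear equation is uniformly parabolic, and all derivatives of its coefficients are bounded independently of $t$. The interior Schauder estimates and \eqref{rate} show that every derivative of $D$ is $O(e^{-t})$ on compact sets.

\smallskip
\emph{Completeness.} By \eqref{est}, we have $w\ge-2\phi$ and $R_{g(t)}=-1-w_t\ge-1-\Lambda$. The same bounds hold for $g_\infty$. By Theorem \ref{complete}, all these metrics are complete.

\smallskip
\emph{Uniqueness.} Consider a solution of \eqref{flow} with bounded curvature on $M\times[0,T]$. Integrating \eqref{flow} shows that it has the form $e^{\bar w}g$ with $\bar w$ bounded. We claim that $\abs{\bar w}\le\phi$.

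By Laplacian comparison, the proper function $\rho=(1+d_g(o,\cdot)^2)^{1/2}$ satisfies $\triangle\rho\le C$ in the barrier sense, for some $C>0$. Choose $A$ with $Ae^{\bar w}>C$ everywhere. Suppose that $\sigma\bar w-\phi-\varepsilon(\rho+At)$ is positive somewhere, where $\sigma=\pm1$ and $\varepsilon>0$. Then it attains a positive maximum at a positive time. At that point
\[
\sigma\bar w>0,\qquad \sigma\bar w_t\ge\varepsilon A,\qquad\sigma\triangle\bar w\le-F+\varepsilon C .
\]
So \eqref{pde} gives
\[
\varepsilon Ae^{\bar w}\le\sigma\triangle\bar w+\sigma(1-e^{\bar w})-\sigma(R+1)\le\varepsilon C,
\]
contrary to the choice of $A$. Letting $\varepsilon\to0$ proves the claim.

We now integrate in time, a familiar device for porous medium equations. Put $P=\int_0^te^s(w-\bar w)\,ds$, so that $\abs P\le3e^T\phi$. Subtracting the two copies of \eqref{pde} and integrating gives
\[
\triangle P=e^t(e^w-e^{\bar w})=aP_t,\qquad a=\int_0^1e^{\theta w+(1-\theta)\bar w}\,d\theta>0 .
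\]
The function $\phi-G_kF$ is nonnegative and harmonic on $\Omega_k$, and it equals $\phi$ on $\partial\Omega_k$. By the maximum principle, $\abs P\le3e^T(\phi-G_kF)$ on $\Omega_k\times[0,T]$. The right side tends to $0$ as $k\to\infty$. Hence $P=0$ and $\bar w=w$. This completes the proof of Theorem \ref{main}. \qed

\medskip
We end with two remarks on the mode of convergence.

\begin{rem}\label{example}
The ratio $g(t)/g_\infty$ may be unbounded for every $t$. On $M=(0,\infty)\times S^1$, the metric $H=2s^{-2}(ds^2+d\theta^2)$ is complete and $R_H=-1$. Let $g=(1+s^4)^{1/8}H$. This metric is complete, and it is nonparabolic because $M$ is conformally a punctured disk. Its curvature
\[
R=-(1+s^4)^{-1/8}\Bigl(1+\frac{s^4(3-s^4)}{4(1+s^4)^2}\Bigr)
\]
is bounded and negative. Also $R+1=O(s^4)$ as $s\to0$, and $\{s\ge1\}$ has finite area. So Theorem \ref{main} applies. By the Schwarz--Pick lemma, a conformal class contains at most one complete metric of scalar curvature $-1$, so $g_\infty=H$.

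Here $f\le1$ in \eqref{dir}, so $e^{w_k}\partial_t(w_k+t)\ge\triangle(w_k+t)$, and the maximum principle gives $w_k\ge-t$. Therefore
\[
g(t)\ge e^{-t}(1+s^4)^{1/8}g_\infty .
\]
The example also shows that the global bound $R_{g(t)}+1\le Ce^{-t}$, which appears in the last section of the arXiv version of \cite{Yin}, needs a further hypothesis, such as a bounded gradient for the initial potential. Indeed, that bound would imply $g_\infty\ge e^{-C}g$.
\end{rem}

\begin{rem}\label{uniform}
Suppose that $w_\infty$ is bounded, as happens for instance when $\phi$ is bounded. Then $g(t)/g_\infty=1+O(e^{-t})$ uniformly on $M$. Indeed, \eqref{est} gives $w_\infty-\Lambda e^{-t}\le w\le\Lambda$. This is the required lower bound, and it also shows that $w$ is bounded. The ratio $V=e^{w-w_\infty}$ satisfies
\[
V_t+V-1=e^{-w_\infty}\triangle\log V\le e^{-w}\triangle V .
\]
So $Q=e^t(V-1)$ satisfies $e^wQ_t\le\triangle Q$ and is bounded on each $M\times[0,T]$. Take $\rho$ and $C$ as above, and choose $A$ with $Ae^w>C$. Then $Q-\varepsilon(\rho+At)$ attains its maximum over $M\times[0,T]$ at $t=0$. Letting $\varepsilon\to0$ gives $Q\le\sup_MQ(\cdot,0)$, which is the upper bound.
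\end{rem}

\end{document}
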